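\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,dsfont}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\un}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tub}{Tub}

\begin{document}

\title{A direct comparison of the tube algebra and the Drinfeld double}
\author{Claude}
\date{Autonomous unpublished manuscript}


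\keywords{C$^*$-tensor category; tube algebra; Drinfeld double; Morita equivalence}

\begin{abstract}
We give short algebraic proofs of two theorems of Neshveyev and Yamashita. The main one identifies the Drinfeld double of a compact quantum group $G$ with an amplification of the tube algebra of $\Rep G$, so that the tube algebra becomes a full corner of the double. We write the isomorphism as a compressed partial trace and verify it by Schur's lemma and a dimension count. The other theorem, on Morita invariance of tube algebras, is deduced from the conjugate equations, without $Q$-systems.
\end{abstract}

\maketitle

\section{Introduction}

This note is prompted by a theorem of Neshveyev and Yamashita~\cite[Theorem~3.5]{NY18}: the Drinfeld double of a compact quantum group $G$ is $*$-isomorphic to a matrix amplification of the tube algebra of $\Rep G$. The theorem has become a standard way of passing between quantum groups and tensor categories, for instance in the study of $L^2$-Betti numbers~\cite{KRVV17}, approximation properties~\cite{DKV23} and heat semigroups~\cite{Sat25}. Our aim is to derive it straight from the definitions of the two algebras.

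\smallskip

Tube algebras were introduced by Ocneanu~\cite{Ocn94}. Their representations were related to half-braidings by Izumi~\cite{Izu00} and M\"uger~\cite{Mug03b} for fusion categories, and by Popa, Shlyakhtenko and Vaes~\cite{PSV18} for arbitrary rigid C$^*$-tensor categories; see also~\cite{GJ16,JY25}. Since modules over the Drinfeld double are also described by half-braidings, the two algebras have equivalent representation categories.

The proof in~\cite{NY18}, which is the only one we know of, starts from this equivalence. A homomorphism is found by comparing matrix coefficients in all representations. An argument with biduals shows that it induces an isomorphism of the universal C$^*$-algebras. One then returns to the algebraic level by means of a faithful trace on the tube algebra, a faithful conditional expectation on the double, and a density argument.

None of these steps is needed below. In particular, we do not use the classification of representations of either algebra, nor the existence of a faithful representation. A partial trace turns an element $x$ of the tube algebra into a matrix $\Phi(x)$ over $\C[G]$, and $\Phi$ is visibly multiplicative and injective. Multiplying $\Phi(x)$ by a fixed row and a fixed column over $c_c(\hat G)$ gives an element of the double. The resulting map preserves the involution by Schur's lemma. It is surjective because both algebras are direct sums of finite dimensional pieces of the same dimensions.

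Several ingredients have earlier sources. The partial trace is a form of the usual action of a tube algebra associated with a half-braiding~\cite{Izu00,PSV18,NY18}, which in~\cite{NY18} also leads to an explicit formula. Here it is applied to a single, purely algebraic, module, the double itself. The dimension count reflects the structure of free Yetter--Drinfeld modules, for which see Bichon~\cite[Section~3]{Bic13}, and is in the spirit of M\"uger's realisation of the tube algebra of a fusion category as an endomorphism algebra~\cite[Section~5.1]{Mug03b}.

\smallskip

The plan is as follows. Section~\ref{sec:prelim} contains the definitions, together with a lemma on corners which yields all the C$^*$-algebraic statements once the algebraic ones are known.

In Section~\ref{sec:double} we prove the main theorem for an arbitrary compact quantum group, and deduce that the tube algebra is a full corner of the double, both before and after completion.

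In Section~\ref{sec:morita} we treat the second theorem of Neshveyev and Yamashita~\cite[Theorem~4.3]{NY18}, by which a weak Morita equivalence of categories gives an imprimitivity bimodule between their tube algebras. As in their proof, the point is to write the local units as sums of elements $zz^*$. They do this by a computation with modules over a $Q$-system. We observe that an identity used in~\cite{PSV18} for norm estimates remains valid in a $2$-category and gives the required sums at once.

\bigskip

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor categories}

Our reference for C$^*$-tensor categories and compact quantum groups is~\cite[Chapters~1 and~2]{NT13}, and our conventions agree with those of~\cite{NY18}. Let $\CC$ be an essentially small strict rigid C$^*$-tensor category with simple unit, subobjects and finite direct sums. Fix representatives $U_i$, $i\in\Irr(\CC)$, of the simple objects, with $U_e=\un$, and write $\iota_i$ for the identity of $U_i$ and $U_\bi$ for the representative dual to $U_i$. Every object $X$ has a \emph{decomposition}, by which we mean a finite family of isometries $w\colon U_{j(w)}\to X$ with $\sum_w ww^*=\iota_X$. Those $w$ for which $j(w)=j$ form a basis of $\Mor(U_j,X)$.

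We denote by $R_X\colon\un\to\bar X\otimes X$ and $\bar R_X\colon\un\to X\otimes\bar X$ a standard solution of the conjugate equations. Thus
$$
(R_X^*\otimes\iota_{\bar X})(\iota_{\bar X}\otimes\bar R_X)=\iota_{\bar X},\qquad
(\bar R_X^*\otimes\iota_X)(\iota_X\otimes R_X)=\iota_X,\qquad
R_X^*R_X=\bar R_X^*\bar R_X=d(X),
$$
where $d(X)=d(\bar X)$ is the intrinsic dimension. The triple $(\bar X,R_X,\bar R_X)$ is unique up to a unitary isomorphism.

\subsection{Ocneanu's tube algebra}

The underlying space of the \emph{tube algebra} is
$$
\Tub(\CC)=\bigoplus_{i,j}\Tub(\CC)_{ij},\qquad \Tub(\CC)_{ij}=\bigoplus_s\Mor(U_s\otimes U_j,U_i\otimes U_s).
$$
For an arbitrary object $U$, a morphism $x\colon U\otimes U_j\to U_i\otimes U$ determines the element
$$
[x]=\sum_w(\iota_i\otimes w^*)x(w\otimes\iota_j)\in\Tub(\CC)_{ij},
$$
where $w$ runs through a decomposition of $U$, the choice of which is immaterial. Given also $y\colon V\otimes U_{j'}\to U_j\otimes V$, put
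\begin{align*}
x\cdot y&=(x\otimes\iota_V)(\iota_U\otimes y)\colon (U\otimes V)\otimes U_{j'}\to U_i\otimes(U\otimes V),\\
x^\#&=(R_U^*\otimes\iota_j\otimes\iota_{\bar U})(\iota_{\bar U}\otimes x^*\otimes\iota_{\bar U})(\iota_{\bar U}\otimes\iota_i\otimes\bar R_U)\colon\bar U\otimes U_i\to U_j\otimes\bar U.
\end{align*}
When $x$ and $y$ lie in summands of $\Tub(\CC)$, their product is by definition $[x\cdot y]$, or zero if the middle indices differ. The involution takes $x$ to $[x^\#]$, which is independent of the choice of $(\bar U,R_U,\bar R_U)$. The identities $\iota_i$, placed in the summands with $s=e$, are mutually orthogonal projections $p_i$, and $\Tub(\CC)_{ij}=p_i\Tub(\CC)p_j$.

\subsection{Full corners}

If a $*$-algebra $\A$ has a largest C$^*$-seminorm, we write $C^*(\A)$ for the corresponding separated completion. This is the case as soon as $\A$ is spanned by elements on each of which the C$^*$-seminorms are uniformly bounded.

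Suppose that $\A=\bigoplus_{\lambda,\mu\in L}q_\lambda\A q_\mu$ for mutually orthogonal projections $q_\lambda\in\A$. A subset $J\subset L$ defines a projection $f=\sum_{\lambda\in J}q_\lambda$ in the multiplier algebra of $\A$. Call $f$ \emph{strongly full} if every $q_\lambda$ is a finite sum of elements $zz^*$ with $z\in q_\lambda\A f$. This condition comes from the proof of~\cite[Lemma~3.4]{NY18}. We exploit it through a familiar matrix trick, cf.~\cite[Proposition~3.5]{GJ16}.

\begin{lemma}\label{lem:corner}
If $f$ is strongly full, then $\A f\A=\A$ and every C$^*$-seminorm on $f\A f$ extends to $\A$. Consequently, if $C^*(\A)$ exists, then so does $C^*(f\A f)$, and it coincides with the full corner $fC^*(\A)f$.
\end{lemma}

\begin{proof}
The ideal $\A f\A$ contains all $q_\lambda$, so it equals $\A$. Let $(z_\alpha)_\alpha$ be the family of all the elements $z$ used for the various $q_\lambda$, where for $\lambda\in J$ we use the single element $z=q_\lambda$. For $a\in\A$, the matrix $\Psi(a)=(z_\alpha^*az_\beta)_{\alpha,\beta}$ has finitely many nonzero entries, all in $f\A f$. Since $\sum_\beta az_\beta z_\beta^*=a$, the map $\Psi$ is a $*$-homomorphism.

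A C$^*$-seminorm on $f\A f$ induces one on finite matrices over $f\A f$, and hence a C$^*$-seminorm $\|\Psi(\cdot)\|$ on $\A$. If $a\in f\A f$, then $\Psi(a)=y^*ay$ and $a=y\Psi(a)y^*$, where $y$ is a sufficiently long finite row of distinct projections $q_\lambda$, $\lambda\in J$. As $\|y\|\le1$, we get $\|\Psi(a)\|=\|a\|$.
\end{proof}

\bigskip

\section{The tube algebra of a representation category}\label{sec:double}

\subsection{Drinfeld double}

Let $G$ be a compact quantum group, $\C[G]$ its Hopf $*$-algebra of matrix coefficients, and $\CC=\Rep G$ the category of its finite dimensional unitary representations $U\in B(H_U)\otimes\C[G]$, with tensor product $U\otimes V=U_{13}V_{23}$.

The Woronowicz character gives positive invertible operators $\rho_U$ on $H_U$, which are natural in $U$ and satisfy $\rho_{U\otimes V}=\rho_U\otimes\rho_V$ and $\Tr\rho_U=d(U)$. We always work in an orthonormal basis $(\eps_k)_k$ of $H_U$ such that $\rho_U\eps_k=\rho_k\eps_k$, and denote the matrix coefficients of $U$ by $u_{kl}$. The conjugate representation, on the space $\bar H_U$ with basis $(\bar\eps_k)_k$, and a standard solution are then given by
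\begin{equation}\label{eq:conj}
\bar u_{kl}=(\rho_k/\rho_l)^{1/2}u_{kl}^*,\qquad
R_U(1)=\sum_k\rho_k^{-1/2}\bar\eps_k\otimes\eps_k,\qquad
\bar R_U(1)=\sum_k\rho_k^{1/2}\eps_k\otimes\bar\eps_k,
\end{equation}
and $\rho_{\bar U}\bar\eps_k=\rho_k^{-1}\bar\eps_k$. Write $H_s$ for the space of $U_s$, and $n_s=\dim H_s$. By the Peter--Weyl theorem, the coefficients $u^s_{kl}$ of the representations $U_s$ form a basis of $\C[G]$. For fixed $s$ they span a subcoalgebra $A_s$ of dimension $n_s^2$.

A functional $\omega$ on $\C[G]$ acts on $H_U$ by $\omega\eps_l=\sum_k\omega(u_{kl})\eps_k$. In this way the $*$-algebra $c_c(\hat G)=\bigoplus_sB(H_s)$ is identified with the space of functionals vanishing on all but finitely many $A_s$. By a \emph{$G$-module} we mean an algebraic direct sum of copies of the $H_s$, or equivalently, a $c_c(\hat G)$-module $Z$ with $c_c(\hat G)Z=Z$. The actions on $H_U\otimes Z$ and $Z\otimes H_U$ are
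\begin{equation}\label{eq:tensor}
\omega(\eps_l\otimes z)=\sum_k\eps_k\otimes\omega(u_{kl}\,\cdot)z,\qquad
\omega(z\otimes\eps_l)=\sum_k\omega(\cdot\,u_{kl})z\otimes\eps_k.
\end{equation}

We denote by $D$ the algebra of the \emph{Drinfeld double} of $G$, written $\mathcal O_c(\hat{\DD}(G))$ in~\cite{NY18}. It contains $c_c(\hat G)$ as a $*$-subalgebra and has $\C[G]$ as a unital $*$-algebra of multipliers. The multiplication map $c_c(\hat G)\otimes\C[G]\to D$ is a linear isomorphism, and the commutation rule has the two equivalent forms
\begin{equation}\label{eq:comm}
\omega(\cdot\,a_{(1)})a_{(2)}=a_{(1)}\omega(a_{(2)}\,\cdot),\qquad
\omega a=a_{(2)}\omega(a_{(3)}\cdot S^{-1}(a_{(1)})).
\end{equation}
Taking adjoints, we see that
\begin{equation}\label{eq:free}
\text{the multiplication map }\ \C[G]\otimes c_c(\hat G)\to D\ \text{ is a linear isomorphism.}
\end{equation}
Left multiplication by $c_c(\hat G)$ makes $D$ a $G$-module. In view of~\eqref{eq:tensor}, the first rule in~\eqref{eq:comm}, for $a=u_{kl}$, says exactly that the map
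$$
c_U\colon H_U\otimes D\to D\otimes H_U,\qquad c_U(\eps_l\otimes z)=\sum_ku_{kl}z\otimes\eps_k,
$$
is equivariant.

The algebra to be compared with $D$ is
$$
\Tub(G)=\bigoplus_{i,j}\Tub(\Rep G)_{ij}\otimes B(H_\bj,H_\bi),
$$
with the product and the involution taken factorwise.

\begin{theorem}[{\cite[Theorem~3.5]{NY18}}]\label{thm:double}
For every compact quantum group $G$ there is a $*$-isomorphism $\pi\colon\Tub(G)\to D$. It satisfies $\pi(p_i\otimes T)=T$ for $T\in B(H_\bi)$.
\end{theorem}

\subsection{Construction of the isomorphism}

We treat elements of $B(H,K)\otimes D$ and $B(H,K)\otimes\C[G]$ as rectangular matrices. They can be multiplied, they have adjoints, and they map columns in $H\otimes D$ to columns in $K\otimes D$. A vector $\xi\in H$ is viewed as an operator $\C\to H$, so that $\xi\eta^*$ is an operator of rank at most one and $\eta^*\xi$ is a scalar.

For each $i$ fix a unit invariant vector $r_i\in H_i\otimes H_\bi$, and for $\xi\in H_\bi$ put
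$$
v_i(\xi)=r_i\xi^*\in H_i\otimes B(H_\bi)\subset H_i\otimes D,\qquad
P_i=r_ir_i^*\in B(H_i)\otimes B(H_\bi)\subset B(H_i)\otimes D.
$$
The space of invariant vectors in $H_i\otimes H_s$ is $\C r_i$ for $s=\bi$ and zero otherwise. Hence $P_i$ acts on the $G$-module $H_i\otimes D$ as the equivariant projection onto the invariant vectors. Clearly
\begin{equation}\label{eq:v}
P_iv_i(\xi)=v_i(\xi),\qquad v_i(\xi)^*v_i(\eta)=\xi\eta^*,\qquad v_i(\eta)v_i(\xi)^*=(\eta^*\xi)P_i.
\end{equation}
Since $r_i$ is a multiple of $\bar R_{U_i}(1)$, the conjugate equations show that it is a tensor of full rank. So for $\xi\ne0$ the $n_i$ entries of the column $v_i(\xi)$ are linearly independent elements of $c_c(\hat G)$.

Next, let $x\colon H_U\otimes H_j\to H_i\otimes H_U$ be an intertwiner. Define operators $x_{ml}\in B(H_j,H_i)$ by
$x(\eps_l\otimes\zeta)=\sum_mx_{ml}\zeta\otimes\eps_m$, and matrices in $B(H_j,H_i)\otimes\C[G]$ by
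\begin{equation}\label{eq:Phi}
\Phi_{kl}(x)=\sum_mx_{ml}\otimes u_{km},\qquad
\Phi(x)=\sum_k\rho_k\Phi_{kk}(x)=\sum_{k,m}\rho_k\,x_{mk}\otimes u_{km}.
\end{equation}
The matrix $\Phi(x)$ is the partial trace over $H_U$ of $(\rho_U)_1U_{13}(\Sigma x)_{12}$, where $\Sigma$ is the flip, so it does not depend on the basis. Taking $U=U_s$ and extending by linearity, we get a map $\Phi$ on $\Tub(\Rep G)_{ij}$.

The next lemma collects the properties of $\Phi$ that we need.

\begin{lemma}\label{lem:Phi}
Let $x\colon H_U\otimes H_j\to H_i\otimes H_U$ and $y\colon H_V\otimes H_{j'}\to H_j\otimes H_V$ be intertwiners.
\begin{enumerate}
\item[(i)] We have $\Phi([x])=\Phi(x)$, $\Phi(x\cdot y)=\Phi(x)\Phi(y)$ and $\Phi_{kk}(x^\#)=\Phi_{kk}(x)^*$.
\item[(ii)] If $v\in H_j\otimes D$ is invariant, then $\Phi(x)v=P_i\Phi(x)v$. If in addition $U$ is irreducible, then $\Phi(x)v=d(U)P_i\Phi_{kk}(x)v$ for every $k$.
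\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a basis adapted to a decomposition of $U$, the coefficients $u_{km}$ vanish outside the diagonal blocks, which gives the first identity. For the second, use the basis $(\eps_k\otimes\eps'_{k'})$ of $H_U\otimes H_V$. In this basis $(x\cdot y)_{mm',kk'}=x_{mk}y_{m'k'}$, and the matrix coefficients of $U\otimes V$ and the eigenvalues of $\rho_{U\otimes V}$ factorise in the same way. For the third, \eqref{eq:conj} gives $(x^\#)_{mk}=(\rho_m/\rho_k)^{1/2}(x_{mk})^*$, and the scalar factor cancels against the one in $\bar u_{km}=(\rho_k/\rho_m)^{1/2}u_{km}^*$.

(ii) Since $v$ is invariant and $x$ and $c_U$ are equivariant, the map
$$
F\colon H_U\to(H_i\otimes D)\otimes H_U,\qquad
F\eps_l=(\iota\otimes c_U)(x\otimes\iota)(\eps_l\otimes v)=\sum_k\Phi_{kl}(x)v\otimes\eps_k,
$$
is equivariant. Therefore the vector $\Phi(x)v=(\iota\otimes\bar R_U^*)(F\otimes\iota)\bar R_U(1)$ is invariant, that is, fixed by $P_i$.

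The map $(P_i\otimes\iota)F$ is also equivariant, and it takes values in the tensor product of a trivial $G$-module with $H_U$. If $U$ is irreducible, Schur's lemma shows that it has the form $\zeta\mapsto v'\otimes\zeta$ for a vector $v'$. Thus $P_i\Phi_{kk}(x)v=v'$ for all $k$. Summing with the weights $\rho_k$, we get $\Phi(x)v=d(U)v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
For $x\in\Tub(\Rep G)_{ij}$, $\xi\in H_\bi$ and $\eta\in H_\bj$, put
\begin{equation}\label{eq:pi}
\pi(x\otimes\xi\eta^*)=v_i(\xi)^*\,\Phi(x)\,v_j(\eta)\in B(H_\bi)\,D\,B(H_\bj).
\end{equation}
The right hand side is linear in $x$ and $\xi$ and antilinear in $\eta$, so this defines a linear map $\pi\colon\Tub(G)\to D$. Since $\Phi(p_i)=1$, we have $\pi(p_i\otimes T)=T$ by~\eqref{eq:v}.

\smallskip
\emph{Product.} Products with different middle indices vanish on both sides. For $y\in\Tub(\Rep G)_{jj'}$, identities~\eqref{eq:v} and the lemma give
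$$
\pi(x\otimes\xi\eta^*)\,\pi(y\otimes\zeta\theta^*)
=(\eta^*\zeta)\,v_i(\xi)^*\Phi(x)P_j\Phi(y)v_{j'}(\theta)
=(\eta^*\zeta)\,v_i(\xi)^*\Phi(x)\Phi(y)v_{j'}(\theta).
$$
As $\Phi$ is multiplicative, this is the image of $(x\otimes\xi\eta^*)(y\otimes\zeta\theta^*)$.

\smallskip
\emph{Involution.} Let $x$ belong to the summand with $U=U_s$, and fix any $k$. Applying part (ii) of the lemma to $x$ and to $x^\#$, and using part (i) and $d(U)=d(\bar U)$, we get
$$
\pi(x\otimes\xi\eta^*)^*=d(U)\,v_j(\eta)^*\Phi_{kk}(x)^*v_i(\xi)
=d(\bar U)\,v_j(\eta)^*\Phi_{kk}(x^\#)v_i(\xi)=\pi([x^\#]\otimes\eta\xi^*).
$$

\smallskip
\emph{Injectivity.} The kernel of $\pi$ is an ideal. Multiplying by the projections $p_i\otimes\xi\xi^*$ and $p_j\otimes\eta\eta^*$, we see that it is spanned by elements $x\otimes\xi\eta^*$ with $\xi$ and $\eta$ unit vectors. For such an element,
$$
\Phi(x)v_j(\eta)=P_i\Phi(x)v_j(\eta)=v_i(\xi)\,\pi(x\otimes\xi\eta^*)=0.
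$$
The entries of $\Phi(x)$ lie in $\C[G]$, while those of $v_j(\eta)$ are linearly independent in $c_c(\hat G)$. So $\Phi(x)=0$ by~\eqref{eq:free}. Since the $u^s_{km}$ are linearly independent, \eqref{eq:Phi} shows that $x=0$.

\smallskip
\emph{Surjectivity.} The second rule in~\eqref{eq:comm} implies $c_c(\hat G)A_s\subset A_sc_c(\hat G)$. Hence, for fixed $s$ and $j$, the map $\pi$ restricts to an injection
$$
\bigoplus_i\Hom_G(H_s\otimes H_j,H_i\otimes H_s)\otimes B(H_\bj,H_\bi)\to A_sB(H_\bj).
$$
The target has dimension $n_s^2n_j^2$. By Frobenius reciprocity, the dimension of the source is
$$
n_j\sum_in_i\dim\Hom_G(H_s\otimes H_j\otimes\bar H_s,H_i)=n_j\dim(H_s\otimes H_j\otimes\bar H_s)=n_s^2n_j^2.
$$
So the image of $\pi$ contains all the spaces $A_sB(H_\bj)$, and these span $D$ by~\eqref{eq:free}.
\end{proof}

The completion $C^*(D)$ exists, because $D$ is spanned by the elements $u^s_{kl}\omega$ and $\sum_k(u^s_{kl}\omega)^*(u^s_{kl}\omega)=\omega^*\omega$. It is the full C$^*$-algebra of the Drinfeld double.

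\begin{corollary}
Choose unit vectors $\zeta_i\in H_\bi$ and put $f=\sum_i\zeta_i\zeta_i^*$. Then $DfD=D$, and the maps
$$
\Tub(\Rep G)_{ij}\ni x\mapsto v_i(\zeta_i)^*\Phi(x)v_j(\zeta_j)
$$
define a $*$-isomorphism $\Tub(\Rep G)\cong fDf$. It extends to an isomorphism of $C^*(\Tub(\Rep G))$ onto the full corner $fC^*(D)f$.
\end{corollary}

\begin{proof}
Since $\pi(p_i\otimes\zeta_i\zeta_i^*)=\zeta_i\zeta_i^*$, the preimage of $fDf$ under $\pi$ is $\bigoplus_{i,j}\Tub(\Rep G)_{ij}\otimes\zeta_i\zeta_j^*\cong\Tub(\Rep G)$. Complete each $\zeta_i$ to an orthonormal basis of $H_\bi$, and take as the $q_\lambda$ the projections $\xi\xi^*$ onto the basis vectors. As $\xi\xi^*=(\xi\zeta_i^*)(\xi\zeta_i^*)^*$, the projection $f$ is strongly full, and Lemma~\ref{lem:corner} applies.
\end{proof}

\begin{remark}
The map $\Phi$ itself need not preserve the involution. For $i=j=e$ and $x=\iota_U$ we have $\Phi(x)=\sum_k\rho_ku_{kk}$, whereas $\Phi(x^\#)=\sum_k\rho_k^{-1}u_{kk}^*$. The second assertion of Lemma~\ref{lem:Phi}(ii) says that after compression only the sum of the weights matters. This is why quantum groups that are not of Kac type require no separate treatment.
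\end{remark}

\bigskip

\section{Morita invariance of tube algebras}\label{sec:morita}

\subsection{\texorpdfstring{$2$}{2}-categories}

Let $\BB$ be a rigid C$^*$-$2$-category with $0$-cells $0$ and $1$. It consists of C$^*$-categories $\BB_{st}$ for $s,t\in\{0,1\}$, products $\otimes\colon\BB_{rs}\times\BB_{st}\to\BB_{rt}$ and units $\un_s\in\BB_{ss}$. As before, the units are assumed to be simple, and subobjects and finite direct sums are assumed to exist. An object $X\in\BB_{st}$ has a dual $\bar X\in\BB_{ts}$, with a standard solution $R_X\colon\un_t\to\bar X\otimes X$, $\bar R_X\colon\un_s\to X\otimes\bar X$. Rigid C$^*$-tensor categories $\CC$ and $\DD$ are called \emph{weakly monoidally Morita equivalent}~\cite{Mug03a} if they are equivalent to $\BB_{00}$ and $\BB_{11}$ for some such $\BB$ with $\BB_{01}\ne0$. In that case all four categories $\BB_{st}$ are nonzero.

The tube algebra of $\BB$, introduced in~\cite[Section~4.2]{NY18}, is
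$$
\Tub(\BB)=\bigoplus_{s,t}\Tub(\BB)^{st},\qquad
\Tub(\BB)^{st}=\bigoplus_{i,j,X}\Mor(X\otimes U_j,U_i\otimes X),
$$
where $U_i$, $U_j$ and $X$ run through representatives of the simple objects of $\BB_{ss}$, $\BB_{tt}$ and $\BB_{st}$, respectively. The operations and the projections $p_i$ are given by the formulas of Section~\ref{sec:prelim}. In particular, $\Tub(\BB)^{ss}=\Tub(\BB_{ss})$.

\subsection{The imprimitivity bimodule}

The off-diagonal part of $\Tub(\BB)$ links the two diagonal parts, in the following sense.

\begin{theorem}[{\cite[Theorem~4.3]{NY18}}]\label{thm:morita}
If $\BB_{01}\ne0$, then $\Tub(\BB)^{st}\Tub(\BB)^{ts}=\Tub(\BB)^{ss}$ for all $s,t\in\{0,1\}$. Moreover, $C^*(\Tub(\BB))$ exists, and the closure of $\Tub(\BB)^{01}$ in it is a $C^*(\Tub(\BB_{00}))$-$C^*(\Tub(\BB_{11}))$-imprimitivity bimodule.
\end{theorem}

Everything follows from one identity. For $s=t$ it is due to Popa, Shlyakhtenko and Vaes, cf.~\cite[Lemma~3.9]{PSV18}; our only observation is that $s$ and $t$ may differ.

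\begin{lemma}\label{lem:sum}
For all simple representatives $U_i\in\BB_{ss}$ and $X\in\BB_{st}$, the space $\bigoplus_j\Mor(X\otimes U_j,U_i\otimes X)$ has a finite basis $(T_w)_w$ such that
$$
\sum_w[T_w\cdot T_w^\#]=d(X)p_i.
$$
\end{lemma}

\begin{proof}
Let $w$ run through a decomposition of the object $\bar X\otimes U_i\otimes X$ of $\BB_{tt}$. By Frobenius reciprocity, the morphisms
$$
T_w=(\bar R_X^*\otimes\iota_i\otimes\iota_X)(\iota_X\otimes w)
$$
form a basis of the space in question. The conjugate equations give $(R_X^*\otimes\iota)(\iota_{\bar X}\otimes T_w^*)=w^*$, so that $T_w^\#=(w^*\otimes\iota_{\bar X})(\iota_{\bar X}\otimes\iota_i\otimes\bar R_X)$. Since $\sum_www^*=\iota$, it follows that
$$
\sum_wT_w\cdot T_w^\#=(\iota_i\otimes\bar R_X)(\bar R_X^*\otimes\iota_i)\colon(X\otimes\bar X)\otimes U_i\to U_i\otimes(X\otimes\bar X).
$$
To find the class of this morphism, take a decomposition of $X\otimes\bar X$ containing the isometry $d(X)^{-1/2}\bar R_X$. This isometry contributes $d(X)p_i$. The others are orthogonal to $\bar R_X$ and contribute zero.
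\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
Put $\A=\Tub(\BB)$. The elements $T_w$, for all $i$ and $X$, span $\A$. By Lemma~\ref{lem:sum} they satisfy $\|T_w\|^2\le d(X)$ in every C$^*$-seminorm, so $C^*(\A)$ exists.

Let $f_t$ be the sum of the $p_j$ with $U_j\in\BB_{tt}$, so that $\Tub(\BB)^{st}=f_s\A f_t$. Every $\BB_{st}$ contains a simple object, and therefore Lemma~\ref{lem:sum} shows that $f_0$ and $f_1$ are strongly full with respect to the projections $p_i$. By Lemma~\ref{lem:corner} we have $f_s\A f_t\A f_s=f_s\A f_s$, which is the first assertion, and $f_sC^*(\A)f_s=C^*(\Tub(\BB_{ss}))$. The closure of $\Tub(\BB)^{01}$ is $f_0C^*(\A)f_1$. It is a Hilbert bimodule over these two corners, with inner products $ab^*$ and $a^*b$, and both inner products are full by the first assertion.
\end{proof}

\bigskip

\end{document}
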